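# A short proof of Virelizier's twisted double theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Virelizier showed that a finite-dimensional Hopf algebra with an action of a group π has a twisted double, which is a quasitriangular Hopf π-coalgebra. We give a short proof from the definitions. We let the two pairings in the product formula vary independently. One cancellation then shows that the coproduct is multiplicative. The same cancellation, applied to the trivial pairing, yields associativity. The proof works over any commutative ring and does not assume the ordinary Drinfeld double.

## 1. The theorem

We work over a commutative ring $k$ and write $\Delta a=a_1\otimes a_2$. Antipodes need not be bijective.

We recall Turaev's definitions [T], with the conventions of [V]. A *Hopf π-coalgebra* is a family of algebras $(H_\alpha)_{\alpha\in\pi}$ with algebra maps $\Delta_{\alpha,\beta}:H_{\alpha\beta}\to H_\alpha\otimes H_\beta$ and $\varepsilon:H_1\to k$, and linear maps $S_\alpha:H_\alpha\to H_{\alpha^{-1}}$, such that
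$$(\Delta_{\alpha,\beta}\otimes \mathrm{id})\Delta_{\alpha\beta,\gamma}=(\mathrm{id}\otimes\Delta_{\beta,\gamma})\Delta_{\alpha,\beta\gamma},\qquad (\mathrm{id}\otimes\varepsilon)\Delta_{\alpha,1}=\mathrm{id}=(\varepsilon\otimes \mathrm{id})\Delta_{1,\alpha},$$
$$m(S_{\alpha^{-1}}\otimes \mathrm{id})\Delta_{\alpha^{-1},\alpha}=\varepsilon(\cdot)1=m(\mathrm{id}\otimes S_{\alpha^{-1}})\Delta_{\alpha,\alpha^{-1}}.$$
Here $m$ is the multiplication of $H_\alpha$.

A *crossing* is a family of algebra isomorphisms $\kappa_\beta:H_\alpha\to H_{\beta\alpha\beta^{-1}}$ which preserve the coproducts and the counit and satisfy $\kappa_\beta\kappa_\gamma=\kappa_{\beta\gamma}$.

A crossed Hopf π-coalgebra is *quasitriangular* if it is equipped with invertible elements $R_{\alpha,\beta}\in H_\alpha\otimes H_\beta$ such that:

- **(R1)** $R_{\alpha,\beta}\,\Delta_{\alpha,\beta}(x)=\Delta'_{\alpha,\beta}(x)\,R_{\alpha,\beta}$ for $x\in H_{\alpha\beta}$, where $\Delta'_{\alpha,\beta}=\mathrm{flip}\circ(\kappa_{\alpha^{-1}}\otimes \mathrm{id})\Delta_{\alpha\beta\alpha^{-1},\alpha}$;
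- **(R2)** $(\mathrm{id}\otimes\Delta_{\beta,\gamma})R_{\alpha,\beta\gamma}=(R_{\alpha,\gamma})_{13}(R_{\alpha,\beta})_{12}$;
- **(R3)** $(\Delta_{\alpha,\beta}\otimes \mathrm{id})R_{\alpha\beta,\gamma}=\big((\mathrm{id}\otimes\kappa_{\beta^{-1}})R_{\alpha,\beta\gamma\beta^{-1}}\big)_{13}(R_{\beta,\gamma})_{23}$;
- **(R4)** $(\kappa_\beta\otimes\kappa_\beta)R_{\alpha,\gamma}=R_{\beta\alpha\beta^{-1},\beta\gamma\beta^{-1}}$.

A *Hopf pairing* between Hopf algebras $A$ and $B$ is a linear form $s$ on $A\otimes B$ with $s(a,1)=\varepsilon(a)$, $s(1,b)=\varepsilon(b)$ and
$$s(a,bb')=s(a_1,b)\,s(a_2,b'),\qquad s(aa',b)=s(a,b_2)\,s(a',b_1).\tag{1}$$
Call $s$ *perfect* if there are finitely many $e_i\in A$ and $f_i\in B$ such that, for all $a$ and $b$,
$$\sum_i s(a,f_i)\,e_i=a,\qquad \sum_i s(e_i,b)\,f_i=b.\tag{2}$$
Over a field, this means that $s$ is non-degenerate and $A$ is finite-dimensional. One then takes dual bases.

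**Theorem** (Virelizier, for $k$ a field). *Let $\sigma$ be a Hopf pairing between $A$ and $B$, and let $\phi$ be an action of a group π on $A$ by Hopf automorphisms. Let $D_\alpha$ be $A\otimes B$ with the product*
$$(a\otimes b)(a'\otimes b')=\sigma(\phi_\alpha a'_1,Sb_1)\,\sigma(a'_3,b_3)\;aa'_2\otimes b_2b'.$$

*(i) Each $D_\alpha$ is an associative unital algebra with subalgebras $A=A\otimes1$ and $B=1\otimes B$. The family $(D_\alpha)$ is a Hopf π-coalgebra, with*
$$\Delta_{\alpha,\beta}(ab)=\phi_\beta(a_1)b_1\otimes a_2b_2,\qquad \varepsilon(ab)=\varepsilon(a)\varepsilon(b),\qquad S_\alpha(ab)=S(b)\,S(\phi_\alpha a).$$

*(ii) If $\psi$ is an action of π on $B$ by Hopf automorphisms with $\sigma(\phi_\beta a,\psi_\beta b)=\sigma(a,b)$, then $\kappa_\beta=\phi_\beta\otimes\psi_\beta$ is a crossing.*

*(iii) If $\sigma$ is perfect, there is a unique such $\psi$, and $(D_\alpha)$ is quasitriangular with $R_{\alpha,\beta}=\sum_i e_i\otimes f_i$.*

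This comprises Definition-Lemma 2.1, Theorem 2.3, Lemma 2.4 and Theorem 2.6 of [V]. Taking $B=A^{*\mathrm{cop}}$ gives Corollary 2.8 there. The $h$-adic version is deduced in Section 4.

## 2. Earlier proofs, and what is new

Virelizier [V] checks the axioms by direct expansion. He quotes the ordinary Drinfeld double for the counit and for three identities of the $R$-matrix.

Panaite and Staic [PS] give a two-automorphism version for finite-dimensional Hopf algebras. They take associativity from the theory of diagonal crossed products [HN], construct a braided crossed category of generalized Yetter–Drinfeld modules, and leave the coproduct and crossing to direct computation. Their construction is extended to multiplier Hopf algebras in [YZZ]. Barvels [Ba] and López Neumann [LN] identify the representation category of the twisted double with a twisted or relative Drinfeld center.

One can also assemble part (i) from cocycle theory. A pairing gives a 2-cocycle on $A\otimes B$ by Doi and Takeuchi [DT], and pairs of 2-cocycles give Bichon's cogroupoid [Bi, §3.3]; see also [BG, §2]. This route needs the cocycle identity, the twisting theorem and the twisted antipode, and it does not supply the $R$-matrix.

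What is new here is the proof. Its main step reverses the usual order: **we prove that the coproduct is multiplicative first, and deduce associativity from it.** I have not found this argument in the literature. Each long calculation of [V] is replaced as follows.

| Step | In [V] | Here |
|---|---|---|
| Coproduct | both sides expanded, with the group action | one cancellation, with no group |
| Associativity | two triple products, each with six pairing factors | that cancellation embeds $D_\alpha$ in a tensor product of two smash products |
| Antipode | a five-line calculation for one of the two identities | both identities are immediate; no pairing occurs |
| Crossing | a further expansion of the product | transport of structure |
| (R1) | two five-line calculations, one using $S^{-1}$ | the defining relation, read in two ways |

No cocycles, Yetter–Drinfeld modules, reconstruction theorems or results about doubles are used.

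Several ingredients have precedents. The algebras $D(s,t)$ below are instances of those in Bichon's cogroupoid, and versions of them occur in [PS]. The embedding generalizes Kashaev's embedding of the Drinfeld double in a tensor product of two Heisenberg doubles [K]. The factored form of the antipode is standard and appears in [PS]. For the ordinary double, the link between (R1) and the cross relation goes back to Drinfeld [Dr].

## 3. The proof

### Two pairings

Let $C=A\otimes B$ be the ordinary tensor product bialgebra, with product $\bullet$, coproduct $\Delta$ and counit $\varepsilon$. By the first identity in (1), a Hopf pairing $s$ has the convolution inverse $\bar s(a,b)=s(a,Sb)$:
$$s(c_1)\bar s(c_2)=\varepsilon(c)=\bar s(c_1)s(c_2)\qquad(c\in C).$$

For Hopf pairings $s$ and $t$, let $D(s,t)$ be $C$ with the product
$$(a\otimes b)(a'\otimes b')=(a\otimes1)\bullet T_{s,t}(a'\otimes b)\bullet(1\otimes b'),\qquad T_{s,t}(c)=\bar s(c_1)\,c_2\,t(c_3).\tag{3}$$
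We do not yet know that this product is associative. The map $T_{s,t}$ fixes every $a\otimes1$ and every $1\otimes b$. Hence $1\otimes1$ is a unit, $A$ and $B$ are subalgebras, and $a\otimes b=ab$.

The definition is natural. If $F$ is the tensor product of a Hopf automorphism of $A$ and one of $B$, then
$$F:D(s\circ F,\,t\circ F)\to D(s,t)\quad\text{is an isomorphism.}\tag{4}$$

**Lemma.** *Let $s,t,u$ be Hopf pairings.*

*(a) The maps $\Delta:D(s,u)\to D(s,t)\otimes D(t,u)$ and $\varepsilon:D(s,s)\to k$ preserve products and units.*

*(b) The algebra $D(s,u)$ is associative.*

*Proof.* (a) Both maps preserve the unit and the product $\bullet$. By (3), it therefore suffices to note that $\varepsilon T_{s,s}=\varepsilon$ and
$$T_{s,t}(c_1)\otimes T_{t,u}(c_2)=\bar s(c_1)\,c_2\,t(c_3)\otimes\bar t(c_4)\,c_5\,u(c_6)=\Delta T_{s,u}(c).$$
The last equality holds because the adjacent factors $t$ and $\bar t$ cancel.

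(b) Take for $t$ the trivial Hopf pairing $\varepsilon$. The map $\Delta$ is injective, as it has the left inverse $\varepsilon\otimes\mathrm{id}$. So (a) gives a multiplicative embedding
$$D(s,u)\hookrightarrow D(s,\varepsilon)\otimes D(\varepsilon,u).$$
It remains to see that the two factors are associative. In them, (3) reads respectively
$$a\,(b_1\triangleright a')\otimes b_2b'\qquad\text{and}\qquad a\,(b_2\rightharpoonup a')\otimes b_1b',$$
where $b\triangleright a=s(a_1,Sb)\,a_2$ and $b\rightharpoonup a=a_1\,u(a_2,b)$.

By the first identity in (1), these are left actions of $B$ on $A$. In both, $b$ sends $1$ to $\varepsilon(b)1$. By the second identity in (1),
$$b\triangleright(aa')=(b_1\triangleright a)(b_2\triangleright a'),\qquad b\rightharpoonup(aa')=(b_2\rightharpoonup a)(b_1\rightharpoonup a').$$
For $\triangleright$ we have used that $S$ reverses products and coproducts.

Thus the two factors are ordinary smash products of $A$ with the bialgebras $B$ and $B^{\mathrm{cop}}$. A smash product is associative: both bracketings of $(a\otimes h)(a'\otimes h')(a''\otimes h'')$ equal $a\,(h_1\cdot a')\,(h_2h'_1\cdot a'')\otimes h_3h'_2h''$. ∎

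### Proof of (i)

Put $\Phi_\alpha=\phi_\alpha\otimes\mathrm{id}_B$ and $\sigma_\alpha=\sigma\circ\Phi_\alpha$. Each $\sigma_\alpha$ is a Hopf pairing, and
$$D_\alpha=D(\sigma_\alpha,\sigma).$$
By the Lemma, $D_\alpha$ is associative and $\varepsilon:D_1\to k$ is an algebra map. By the Lemma and (4), $\Delta_{\alpha,\beta}$ is an algebra map, being the composite
$$D(\sigma_{\alpha\beta},\sigma)\xrightarrow{\ \Delta\ }D(\sigma_{\alpha\beta},\sigma_\beta)\otimes D(\sigma_\beta,\sigma)\xrightarrow{\ \Phi_\beta\otimes\mathrm{id}\ }D_\alpha\otimes D_\beta.$$

Both sides of the coassociativity axiom send $c$ to $\Phi_{\beta\gamma}c_1\otimes\Phi_\gamma c_2\otimes c_3$. The counit axiom holds because $\Phi_1=\mathrm{id}$ and $\varepsilon\Phi_\alpha=\varepsilon$.

Evaluated at $ab$, the two expressions in the antipode axiom are
$$S(b_1)\,S(a_1)\,a_2\,b_2\qquad\text{and}\qquad x_1\,b_1\,S(b_2)\,S(x_2),\quad\text{where }x=\phi_{\alpha^{-1}}(a).$$
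Both collapse from the middle to $\varepsilon(a)\varepsilon(b)1$. ∎

### Proof of (ii)

The hypothesis gives $\sigma_{\beta\alpha\beta^{-1}}\circ\kappa_\beta=\sigma_\alpha$ and $\sigma\circ\kappa_\beta=\sigma$. By (4), $\kappa_\beta$ is an algebra isomorphism $D_\alpha\to D_{\beta\alpha\beta^{-1}}$.

The maps $\kappa_\beta$ form an action of π on the coalgebra $C$, and $\kappa_\beta\Phi_\gamma=\Phi_{\beta\gamma\beta^{-1}}\kappa_\beta$. Hence they preserve $\varepsilon$ and the coproducts $\Delta_{\alpha,\gamma}=(\Phi_\gamma\otimes\mathrm{id})\Delta$. ∎

### Proof of (iii)

By (1) and (2), $A$ is finitely generated projective and $\sigma$ identifies $B$ with the Hopf algebra $A^{*\mathrm{cop}}$. So $\psi$ exists and is unique: $\psi_\beta$ is the transpose of $\phi_\beta^{-1}$.

In $D_\alpha$ we have $ba=T_{\sigma_\alpha,\sigma}(a\otimes b)$. Convolving on the left with $\sigma_\alpha$ gives the relation
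$$\sigma_\alpha(a_1,b_1)\,b_2a_2=a_1b_1\,\sigma(a_2,b_2)\qquad\text{in }D_\alpha.\tag{5}$$

By (2), an identity of tensors whose first factor lies in $A$ can be checked by pairing that factor with an arbitrary $b\in B$. Likewise, a last factor lying in $B$ can be paired with an arbitrary $a\in A$. In each case below, we split any product by (1) and then remove the sums by (2).

**(R1).** Both $\Delta_{\alpha,\beta}$ and $\Delta'_{\alpha,\beta}$ are algebra maps, so it suffices to treat $x\in A$ and $x\in B$.

For $x=a$, the axiom reads
$$\sum e_i\,\phi_\beta(a_1)\otimes f_i\,a_2=\sum a_2\,e_i\otimes a_1f_i\qquad\text{in }A\otimes D_\beta.$$
Pairing the first factor with $b$ gives $\sigma_\beta(a_1,b_1)\,b_2a_2=a_1b_1\,\sigma(a_2,b_2)$. This is (5) in $D_\beta$.

For $x=b$, the axiom reads
$$\sum e_i\,b_1\otimes f_i\,b_2=\sum b_2\,e_i\otimes\psi_{\alpha^{-1}}(b_1)f_i\qquad\text{in }D_\alpha\otimes B.$$
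Pairing the last factor with $a$ gives $a_1b_1\,\sigma(a_2,b_2)=\sigma_\alpha(a_1,b_1)\,b_2a_2$. This is (5) in $D_\alpha$.

**The remaining axioms** involve products only within $A$ or within $B$. In the first row below, pair the first factor with $b$. In the other rows, pair the last factor with $a$.

| Axiom | Identity to check | Value of each side |
|---|---|---|
| (R2) | $\sum e_i\otimes\Delta f_i=\sum e_ie_j\otimes f_j\otimes f_i$ | $b_1\otimes b_2$ |
| (R3) | $\sum(\phi_\beta\otimes\mathrm{id})\Delta e_i\otimes f_i=\sum e_i\otimes e_j\otimes\psi_{\beta^{-1}}(f_i)f_j$ | $\phi_\beta(a_1)\otimes a_2$ |
| (R4) | $\sum\phi_\beta e_i\otimes\psi_\beta f_i=\sum e_i\otimes f_i$ | $a$ |
| Invertibility | $\sum S(e_i)e_j\otimes f_if_j=1\otimes1=\sum e_iS(e_j)\otimes f_if_j$ | $\varepsilon(a)1$ |

This completes the proof of the Theorem. ∎

## 4. Relation to the statements in [V]

**The antipode formula.** Expanding $S(b)S(\phi_\alpha a)$ in $D_{\alpha^{-1}}$ by (3), and using $\sigma(Sa,Sb)=\sigma(a,b)$, gives the formula printed in [V]:
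$$S_\alpha(a\otimes b)=\sigma(\phi_\alpha a_1,b_1)\,\sigma(a_3,Sb_3)\;\phi_\alpha S(a_2)\otimes S(b_2).$$
The identity $\sigma(Sa,Sb)=\sigma(a,b)$ holds because both sides are convolution inverses of $\bar\sigma$. Indeed, (1) gives $\sigma(a_1,Sb_1)\,\sigma(Sa_2,Sb_2)=\sigma(a_1S(a_2),Sb)=\varepsilon(a)\varepsilon(b)$.

**Endomorphisms.** Definition-Lemma 2.1 of [V] allows the product to be twisted by any Hopf endomorphism $f$ of $A$. This is part (b) of our Lemma with $s=\sigma\circ(f\otimes\mathrm{id})$ and $u=\sigma$.

**The $h$-adic version** [V, Theorem 2.10]. Let $A$ and $B$ be $h$-adic Hopf algebras with a $\mathbb C[[h]]$-valued Hopf pairing. Apply the Theorem to $A/h^nA$ and $B/h^nB$ over $k=\mathbb C[[h]]/(h^n)$. All the formulas commute with reduction, so (i) and (ii) pass to the inverse limit.

For (iii), [V] assumes that the sum $\sum e_i\otimes f_i$ over dual bases converges in the $h$-adically completed tensor product. Modulo $h^n$ it is then a finite sum satisfying (2), so (iii) holds for every $n$. The resulting actions $\psi$ are compatible with reduction, by uniqueness. Hence (iii) also passes to the limit.

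**Existence of $\psi$.** Corollary 2.5 of [V] asserts that $\psi$ exists for every non-degenerate pairing. Theorem 2.6 there needs only the finite-dimensional case, which is proved above. The general assertion is false.

To see this, pair the group algebras $\mathbb C[\mathbb Q]$ and $\mathbb C[\mathbb Z]$ by $\sigma([x],[n])=e^{xn}$. This pairing is non-degenerate, by linear independence of characters. Let the generator of $\pi=\mathbb Z$ act by $[x]\mapsto[2x]$. A compatible Hopf automorphism of $\mathbb C[\mathbb Z]$ would send $[1]$ to a grouplike element $[m]$ with $2m=1$, which is impossible.
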